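\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\Dt}{\widetilde{D}^{\sphericalangle}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{The $\cos\phi_R$ double-spin asymmetry of dihadron production in SIDIS from perturbative QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the twist-3 dihadron fragmentation function $\Dt$, which generates the $\cos\phi_R$ double longitudinal-spin asymmetry in semi-inclusive deep inelastic scattering. Existing predictions rest on a spectator model and lack the QCD evolution of this function. We calculate $\Dt$ at large invariant mass of the hadron pair in terms of unpolarized single-hadron fragmentation functions. We then derive the closed one-loop nonsinglet evolution equation of the underlying three-parton correlator, for any invariant mass and any number of colors $N_c$. For $\pi^+\pi^-$ pairs integrated over the polar angle, no singlet term contributes. At large $N_c$ the evolution preserves the sign of the perturbative result, and we obtain closed-form upper and lower bounds on its moments. Asymptotically, the $n$-th moment falls faster than under twist-2 nonsinglet evolution by a factor $\alpha_s^{(1+1/n)N_c/\beta_0}$. We also give an energy-weighted asymmetry that is fixed at lowest order by single-hadron data alone.
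\end{abstract}
\maketitle

\section{Introduction}

Azimuthal asymmetries of hadron pairs in semi-inclusive deep inelastic scattering (SIDIS) give access to quark-gluon correlations within collinear factorization~\cite{BR04}. The $\cos\phi_R$ asymmetry with a longitudinally polarized beam and target is especially simple. At tree level it contains one term, the product of the helicity distribution $g_1$ and the twist-3 dihadron fragmentation function (DiFF) $\Dt$. The asymmetry has been measured by COMPASS~\cite{Sirtl}. Twist-3 DiFFs are also a source of uncertainty in the extraction of the distribution $e(x)$~\cite{Courtoy}.

The available predictions use a spectator model~\cite{YLL,Luo}. Yang, Li and Lu~\cite{YLL} left two questions open. The first is whether $\Dt$ can be calculated perturbatively when the invariant mass $M_h$ of the pair is large. Such calculations exist for twist-2 DiFFs~\cite{KUV,ZM}, and for single-hadron twist-3 functions at large transverse momentum~\cite{BBDM}. The second is the scale dependence of $\Dt$, which they took to be that of the unpolarized DiFF $D_1$~\cite{CRB}.

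The evolution of twist-3 fragmentation functions is partly known. The chiral-odd sector was treated in Refs.~\cite{BK,MZ}, and its contribution to SIDIS has been shown to factorize at one loop~\cite{SS}. In the chiral-even sector, Refs.~\cite{Kang,GKPSY} express the scale derivatives of $D_{1T}^{\perp(1)}$ and $D_T$ through three-parton correlators. Belitsky~\cite{Belitsky} found that the genuine twist-3 part of $G_T$ evolves autonomously at large $N_c$, as that of $g_2$ does~\cite{ABH}, and Ref.~\cite{HBM} applied such equations to the interaction-dependent functions. To our knowledge, the closed equation for the chiral-even three-parton fragmentation correlators has not been given. A recent study of $\widetilde D_T$, the single-hadron analog of $\Dt$, again had to use the $D_1$ kernel~\cite{YL26}.

In this work we answer both questions. We obtain $\Dt$ and the whole three-parton correlator at large $M_h$. We derive the nonsinglet evolution at finite $N_c$, which is all that the $\pi^+\pi^-$ asymmetry of Ref.~\cite{YLL} requires. The equation for $\Dt$ alone does not close, even at large $N_c$. In that limit, however, the kernel has a positivity property, which lets us bound the resummed result from both sides.

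The paper is arranged in the following way. Sec.~\ref{sec:form} defines the asymmetry and the correlator. Sec.~\ref{sec:tail} contains the calculation at large $M_h$, and Sec.~\ref{sec:evol} the evolution equation. In Sec.~\ref{sec:est} we bound its solution and apply the results to the asymmetry. We conclude in Sec.~\ref{sec:concl}.

\section{Formalism of the $\cos\phi_R$ asymmetry and the three-parton correlator}
\label{sec:form}

The process is
\begin{align}
l^{\rightarrow}(\ell)+N^{\rightarrow}(P)\longrightarrow l(\ell')+h_1(P_1)+h_2(P_2)+X,
\end{align}
with the usual variables $x$, $y$ and $Q^2$. The two spinless hadrons carry fractions $z_1$ and $z_2$ of the minus momentum of the struck quark. We set $P_h=P_1+P_2$, $z=z_1+z_2$, $\xi=z_1/z$ and $\bar\xi=1-\xi$. The relative transverse momentum $\vec R_T=\bar\xi\vec P_{1\perp}-\xi\vec P_{2\perp}$ has azimuth $\phi_R$ with respect to the lepton plane. For equal hadron masses, $2\xi-1$ is proportional to $\cos\theta$, where $\theta$ is the polar angle in the pair rest frame. Quark masses are neglected.

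After integration over $\vec P_{h\perp}$, the tree-level cross section is~\cite{BR04}
\begin{align}
\frac{d\sigma}{dx\,dy\,dz\,d\xi\,dM_h^2\,d\phi_R}=\frac{2\alpha^2}{Q^2y}\sum_a e_a^2\bigg\{&\Big[\Big(1-y+\frac{y^2}{2}\Big)f_1^a+\lambda_eS_L\,y\Big(1-\frac y2\Big)g_1^a\Big]D_1^a\nonumber\\
&-2\sqrt{1-y}\,\cos\phi_R\,\frac{|\vec R_T|}{zQ}\Big[(2-y)f_1^a+\lambda_eS_L\,y\,g_1^a\Big]\widetilde D^{\sphericalangle,a}\bigg\}.
\label{eq:xs}
\end{align}
Here $\lambda_e$ and $S_L$ are the beam and target helicities, normalized to $\pm1$. We have omitted the $\sin\phi_R$ terms and the collinear T-odd distributions, which vanish by time reversal. Removing the $y$-dependent factors as in Ref.~\cite{YLL}, we define
\begin{align}
A_{LL}^{\cos\phi_R}=-\frac{\sum_ae_a^2\,g_1^a\int d\xi\,|\vec R_T|\,\widetilde D^{\sphericalangle,a}}{zQ\sum_ae_a^2\,f_1^a\int d\xi\,D_1^a}.
\label{eq:asy}
\end{align}

We use the gauge $A^-=0$, with $iD=i\partial+gA$, and the frame $\vec P_{hT}=0$. Minus momenta are measured in units of $P_h^-$. Let $\chi$ be the good component of the right-handed quark field. For any field $\Phi$, let
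\begin{align}
\Phi(k)=P_h^-\int\frac{d\zeta^+}{2\pi}\,e^{-ikP_h^-\zeta^+}\Phi(\zeta^+).
\end{align}
This operator creates a parton if $k>0$ and annihilates one if $k<0$. We denote by $\langle\!\langle\Phi_1(k_1)\cdots\Phi_m(k_m)\rangle\!\rangle$ the coefficient of $\delta(\sum_ik_i)$ in
\begin{align}
{\cal N}\sum_X\langle0|\prod_{k_i<0}\Phi_i(k_i)|P_1,P_2;X\rangle\langle P_1,P_2;X|\prod_{k_i>0}\Phi_i(k_i)|0\rangle,
\end{align}
with the usual sign when fermion fields are reordered. The factor ${\cal N}$ is fixed by $D_1=z\langle\!\langle\chi_i(-k)\chi_i^\dagger(k)\rangle\!\rangle$, where $k=1/z$. The three-parton correlator $S$ and the DiFF $\Dt$ are then given by
\begin{align}
(R_T^x-iR_T^y)\,S(k_1,k_2,k_3)&=\langle\!\langle\chi_j(k_3)\,\chi_i^\dagger(k_1)\,g(A^x-iA^y)_{ij}(k_2)\rangle\!\rangle,\\
\Dt&=z^2\int_0^kdp\;\mathrm{Re}\,S(p,k-p,-k).
\label{eq:def}
\end{align}
The arguments $\xi$ and $M_h^2$ are suppressed. In Eq.~(\ref{eq:def}) the quark and the gluon on the same side of the cut have opposite helicities. This is the combination selected by the equation of motion~\cite{BDGMMS}. The trace with $\gamma^-$ alone, used in Ref.~\cite{YLL}, would instead average over the two gluon helicities. In Sec.~\ref{sec:tail} we confirm that Eq.~(\ref{eq:def}) is the function in the cross section. The imaginary part of $S$ gives $\widetilde G^{\sphericalangle}$, and below $S$ stands for the real part.

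Since $k_1+k_2+k_3=0$, the signs of the $k_i$ define six regions. For $p,l>0$ and $k'=p+l$, we name four of them:
\begin{align}
S_{\rm I}=S(p,l,-k'),\quad S_{\rm II}=S(k',-l,-p),\quad S_{\rm III}=S(p,-k',l),\quad S_{\rm IV}=S(-l,k',-p).
\end{align}
The first two describe the interference of a quark with a quark-gluon pair. The last two describe the interference of a gluon with a quark-antiquark pair. The remaining two regions belong to antiquarks.

For $h_1h_2=\pi^+\pi^-$, only the part of $\Dt$ even under $\xi\leftrightarrow\bar\xi$ enters Eq.~(\ref{eq:asy}). Its lowest partial wave is $\Dt_{ot}$. The isospin rotation $u\leftrightarrow d$ and charge conjugation both exchange the pions, and so send $\xi\to\bar\xi$ and $\vec R_T\to-\vec R_T$. As for $H_1^{\sphericalangle}$~\cite{BR06}, the even part therefore has the signs $+,-,-,+$ for $u,d,\bar u,\bar d$ and vanishes for isoscalar partons. Thus
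\begin{align}
\sum_ae_a^2\,g_1^a\,\widetilde D^{\sphericalangle,a}_{\rm even}=\frac19\Big[4(g_1^u-g_1^{\bar u})-(g_1^d-g_1^{\bar d})\Big]\widetilde D^{\sphericalangle,u}_{\rm even}.
\label{eq:flavor}
\end{align}
This replaces the combination $4g_1^u+g_1^d$ of Ref.~\cite{YLL}. It also shows that the asymmetry involves only the nonsinglet correlator $S^u-S^d$.

\section{Calculation of the DiFF $\Dt$ at large invariant mass}
\label{sec:tail}

For $|\vec R_T|\gg\Lambda_{\rm QCD}$, the hadrons come from two different partons produced in a perturbative splitting~\cite{KUV,ZM}. We use light-front perturbation theory~\cite{LB}. A parton with minus momentum $p$ is assigned the complex velocity $v_p=(p^x+ip^y)/p$. The vertex at which a parton of helicity $h$ and momentum $k=p+l$ keeps its helicity and emits a gluon of helicity $\lambda=\pm1$ and momentum $l$ is
\begin{align}
\Gamma_\lambda=\sqrt2\,g\,T^a\,p\Big(\frac kp\Big)^{\lambda h}v^{(\lambda)},\qquad v^{(-)}=v_p-v_l,\qquad v^{(+)}=(v_p-v_l)^*.
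\label{eq:vertex}
\end{align}

The virtuality of the parent is $pl|v_p-v_l|^2$. The amplitude for $\chi^\dagger$ to produce a quark and a gluon is therefore $\sqrt k\,\Gamma_\lambda/(pl|v_p-v_l|^2)$. Let $\eta=p/k$ and $\bar\eta=1-\eta$, and let $\kappa=k\eta\bar\eta(v_p-v_l)$ be the relative transverse momentum. The squared amplitude, summed over $\lambda$, is $2g^2C_Fk\eta(1+\eta^2)/|\kappa|^2$. With the phase-space factor $d\eta\,d^2\kappa/(16\pi^3k\eta\bar\eta)$, it gives the familiar density
\begin{align}
\frac{\alpha_sC_F}{2\pi^2}\,\frac{1+\eta^2}{\bar\eta}\,\frac{d\eta\,d^2\kappa}{|\kappa|^2}.
\label{eq:dens2}
\end{align}

At lowest order, the three fields in $S$ are joined by one cubic vertex. Eq.~(\ref{eq:vertex}) and the factors from the three fields give the numerator $2g^2C_Fk_1k_3(v_2-v_3)^*$. By crossing, this form holds in all six regions. Momentum conservation implies
\begin{align}
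k_1k_2(v_1-v_2)=k_2k_3(v_2-v_3)=k_3k_1(v_3-v_1).
\end{align}
Exactly one of the cyclic pairs $(i,j)=(1,2),(2,3),(3,1)$ has $k_ik_j>0$. These two lines cross the cut, and the third has virtuality $k_ik_j|v_i-v_j|^2$. The graph thus equals $2g^2C_F(k_1/k_2)/(v_i-v_j)$. With $\eta$ and $\kappa$ now referring to parton $i$, the same phase-space factor gives
\begin{align}
\frac{\alpha_sC_F}{2\pi^2}\,\frac{k_1}{k_2}\,\kappa^*\,\frac{d\eta\,d^2\kappa}{|\kappa|^2}.
\label{eq:dens3}
\end{align}

The two partons then fragment independently. For spinless hadrons, only the unpolarized functions $D_i^h$ appear at leading power. If $h_1$ comes from parton $i$, we multiply by $D_i^{h_1}(z_1/\eta)D_j^{h_2}(z_2/\bar\eta)\,z\,dz\,d\xi/(\eta\bar\eta)$. Each hadron has the velocity of its parent, so
\begin{align}
\kappa=\frac{\eta\bar\eta}{z\xi\bar\xi}(R_T^x+iR_T^y),\qquad \vec R_T^2=\xi\bar\xi M_h^2,\qquad d\eta=z\,d|k_i|.
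\end{align}
For the opposite assignment of the hadrons, $\kappa$ changes sign. We obtain, in all six regions,
\begin{align}
S(k_1,k_2,k_3)=\frac{\alpha_sC_F}{2\pi\xi\bar\xi M_h^2}\,\frac{k_1}{k_2}\bigg[D_i^{h_1}\Big(\frac{\xi}{|k_i|}\Big)D_j^{h_2}\Big(\frac{\bar\xi}{|k_j|}\Big)-D_j^{h_1}\Big(\frac{\xi}{|k_j|}\Big)D_i^{h_2}\Big(\frac{\bar\xi}{|k_i|}\Big)\bigg].
\label{eq:Stail}
\end{align}
Here parton 2 is the gluon. Parton 1 is a quark for $k_1>0$, parton 3 is a quark for $k_3<0$, and otherwise they are antiquarks. The functions $D_i^h$ vanish for arguments above one.

Inserting Eq.~(\ref{eq:Stail}) in Eq.~(\ref{eq:def}) gives our first result. We display it next to the known result for $D_1$, which follows from Eq.~(\ref{eq:dens2}):
\begin{align}
\widetilde D^{\sphericalangle,a}&=\frac{\alpha_sC_F}{2\pi M_h^2}\,\frac{z}{\xi\bar\xi}\int_0^1d\eta\,\frac{\eta}{\bar\eta}\,{\cal D}_-^a,\qquad
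D_1^a=\frac{\alpha_sC_F}{2\pi M_h^2}\,z\int_0^1d\eta\,\frac{1+\eta^2}{\eta\bar\eta^2}\,{\cal D}_+^a,\label{eq:tail}\\
{\cal D}_\pm^a&=D_a^{h_1}\Big(\frac{z_1}{\eta}\Big)D_g^{h_2}\Big(\frac{z_2}{\bar\eta}\Big)\pm D_a^{h_2}\Big(\frac{z_2}{\eta}\Big)D_g^{h_1}\Big(\frac{z_1}{\bar\eta}\Big).\nonumber
\end{align}
These expressions hold at a scale $\mu_0\sim M_h$, up to higher orders in $\alpha_s$ and $\Lambda_{\rm QCD}/|\vec R_T|$. No twist-3 single-hadron function is needed.

We can test Eq.~(\ref{eq:tail}) against the full matrix element for $lq\to lqg$~\cite{GP}. Let $p_0$ be the incoming quark momentum, and $p_q$, $p_g$ the outgoing parton momenta. For equal lepton and quark helicities,
\begin{align}
|{\cal M}|^2\propto\frac{(\ell\cdot p_0)^2+(\ell'\cdot p_q)^2}{(p_0\cdot p_g)(p_q\cdot p_g)},
\end{align}
and for opposite helicities $\ell$ and $\ell'$ are exchanged. In the Breit frame the denominator does not depend on the quark azimuth $\phi$. In units of $Q^2/(2y)$, and up to $O(|\kappa|^2/Q^2)$,
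\begin{align}
\ell\cdot p_0=1,\quad \ell'\cdot p_0=1-y,\quad \ell'\cdot p_q=\eta-\epsilon,\quad \ell\cdot p_q=\eta(1-y)-\epsilon,
\end{align}
where $\epsilon=2\sqrt{1-y}\,|\kappa|\cos\phi/Q$. Half the sum and half the difference of the two numerators are
\begin{align}
\Big(1-y+\frac{y^2}2\Big)(1+\eta^2)-(2-y)\eta\epsilon,\qquad y\Big(1-\frac y2\Big)(1+\eta^2)-y\eta\epsilon.
\end{align}
Both agree with Eq.~(\ref{eq:xs}) at parton level if $\Dt/D_1=\eta/(1+\eta^2)$. This is the ratio given by Eqs.~(\ref{eq:dens2}) and (\ref{eq:dens3}) in region I. Photon-gluon fusion has no final-state collinear pole and enters only at order $1/Q^2$. The twist-3 and fixed-order descriptions therefore match for $\Lambda_{\rm QCD}\ll M_h\ll Q$. An average over gluon helicities would replace $\eta$ in the numerator by $(1+\eta)/2$ and would fail this test.

\section{Calculation of the scale dependence of $\Dt$}
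\label{sec:evol}

We now allow any $M_h$ and extract the ultraviolet logarithms of $S$. At fixed $M_h$, a parton with very large transverse momentum $\kappa$ is unobserved, so the equation is homogeneous, as it is for $D_1$~\cite{CRB}.

After the dependent field components are eliminated, cubic vertices are linear in transverse momenta and quartic vertices do not depend on them. A loop that joins two fields of the operator to $m$ low-momentum lines then has degree of divergence $2-m$. For $m=1$, the divergent part of the integrand is $1/(\kappa-\kappa_0)$ or its conjugate, with $\kappa_0$ independent of $\kappa$. Every term of its large-$\kappa$ expansion vanishes on azimuthal averaging. Hence $S$ does not mix with two-parton correlators, and only self-energies and $2\to2$ kernels contribute, as for spacelike quasipartonic operators~\cite{BFLK}:
\begin{align}
\frac{2\pi}{\alpha_s}\frac{\partial S}{\partial\ln\mu^2}=(K_{12}+K_{32}+K_{13})S-\bigg[C_F\Big(\ln\frac{|k_1k_3|}{\delta^2}-\frac32\Big)+N_c\ln\frac{|k_2|}{\delta}\bigg]S.
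\label{eq:evol}
\end{align}
The bracket contains the standard self-energies, with a cutoff $\delta\to0$ on soft gluon momenta. The $\beta_0$ term of the gluon cancels against the running of the factor $g$ in $S$. Graphs in which the quark pair annihilates are flavor blind and drop out of $S^u-S^d$.

Consider one pair of fields. We call their momenta $k_1,k_2$, with the gluon second if there is one, and those of the low-momentum lines $p_1,p_2$. Define
\begin{align}
s=k_1+k_2=p_1+p_2,\qquad t=k_1-p_1,\qquad u=k_1-p_2,\qquad c=-\frac1{2N_c}.
\end{align}
The kernel acts as $\int dp_1\,K\,S$ at fixed spectator momentum, with $|t|>\delta$.

Following the idea of Ref.~\cite{Belitsky}, we obtain the kernel from the cuts of one graph. For $t$-channel exchange the three denominators are $k_1\omega-|\kappa|^2$, $-k_2\omega-|\kappa|^2$ and $t\omega-|\kappa|^2$, where $\omega$ is the light-front energy in the loop. The numerator does not depend on $\omega$. Let $I_1$, $I_2$ and $I_t$ be the contributions obtained by replacing the respective propagator by its on-shell delta function. The residues in $\omega$ sum to zero, so
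\begin{align}
I_1=\sgn(k_1)\,U_1,\qquad I_2=\sgn(k_2)\,U_2,\qquad I_t=\sgn(t)\,(U_2-U_1),
\end{align}
with rational functions $U_1$ and $U_2$. A quartic vertex is the special case $U_1=U_2$.

The signs of $k_i$ and $p_i$ determine on which side of the cut each field and each vertex lies. Two hard lines cannot be on shell together for generic momenta. This leaves three cases:

(a) All four momenta have the same sign. The loop is virtual, and closing the $\omega$ contour gives $\theta(t)U_2+\theta(-t)U_1$ for positive momenta. Negative momenta give the mirror graph.

(b) $k_1k_2<0$ and $0<p_i/k_i<1$. The exchanged line crosses the cut, which gives $I_t$.

(c) $k_1k_2<0$ and $p_1p_2>0$. The line $j$ for which $k_j$ is opposite in sign to $p_1$ and $p_2$ crosses the cut, which gives $I_j$.

In cases (b) and (c) the conjugate amplitude contains equal numbers of vertices and uncut propagators, so conjugation adds no sign. For $u$-channel exchange we interchange $p_1$ and $p_2$ and call the residues $E_1$ and $E_2$. With $\Theta(a,b)=\theta(a)-\theta(-b)$, all cases combine into
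\begin{align}
K=\sgn(k_1k_2p_1p_2)\Big\{C\big[\Theta(p_1,t)U_2+\Theta(p_2,-t)U_1\big]+c\big[\Theta(p_2,u)E_2+\Theta(p_1,-u)E_1\big]\Big\}.
\label{eq:master}
\end{align}
Here we have taken out the color factors, with $C=N_c/2$ for $K_{12}$ and $K_{32}$, and $C=c$ for $K_{13}$.

It remains to find the rational functions, and for this case (a) suffices. The two-parton state has measure $dk_1d^2\kappa/(16\pi^3k_1k_2)$ and energy denominator $-|\kappa|^2s/(k_1k_2)$. Therefore
\begin{align}
K=-\frac{\cal T}{2g^2s}\prod_{\rm fermions}\sqrt{\frac{k_i}{p_i}},
\label{eq:KT}
\end{align}
where ${\cal T}$ is the amplitude for $(k_1,\kappa),(k_2,-\kappa)\to(p_1,0),(p_2,0)$.

For gluon exchange, the two vertices (\ref{eq:vertex}) give $-2g^2C|\kappa|^2p_1p_2(\rho+1/\rho)/t^2$, with $\rho=(k_1/p_1)^{h_1}(p_2/k_2)^{h_2}$ and $h_{1,2}$ the parton helicities. The exchanged virtuality is $-|\kappa|^2p_2/k_2$ for $t>0$ and $-|\kappa|^2p_1/k_1$ for $t<0$. Adding the instantaneous gluon, we find
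\begin{align}
{\cal T}_g=-\frac{g^2C}{t^2}\Big[J_1J_2-2\min(p_1k_2,\,p_2k_1)\Big(\rho+\frac1\rho\Big)\Big],
\end{align}
where $J_i=2\sqrt{k_ip_i}$ for a fermion and $J_i=k_i+p_i$ for a gluon.

For quark exchange, the vertices give $2g^2c\sqrt{k_1p_1}\,|\kappa|^2$ times $u/(k_1k_2)$ for opposite helicities, or times $p_1/(uk_2)$ for equal helicities. The virtuality is $-|\kappa|^2p_1/k_2$ for $u>0$ and $-|\kappa|^2p_2/k_1$ for $u<0$. With the instantaneous quark as the first term in each bracket,
\begin{align}
{\cal T}_q^{\rm opp}&=2g^2\sqrt{k_1p_1}\,\Big[\frac{C_F}{s}-\frac{c\,u}{\max(k_1p_1,\,k_2p_2)}\Big],\\
{\cal T}_q^{\rm eq}&=2g^2\sqrt{k_1p_1}\;\frac cu\Big[1-\frac{k_1p_1}{\max(k_1p_1,\,k_2p_2)}\Big].
\end{align}

The pairs $(1,2)$ and $(1,3)$ in $S$ have opposite helicities, and the pair $(3,2)$ has equal helicities. We insert the amplitudes in Eq.~(\ref{eq:KT}) and use $C_F=N_c/2+c$, $st=k_1p_2-k_2p_1$ and $su=k_1p_1-k_2p_2$. The result is
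\begin{align}
K_{12}:\quad&U_2=\frac{k_2}{p_2}\Big(\frac1t+\frac1s\Big)+\frac{k_2}{s^2},&&U_1=-\frac{k_1}{st}\Big(\frac{k_2}{p_1}+\frac{p_2}{k_2}\Big)-\frac{k_1}{s^2},\nonumber\\
&E_2=-\frac{k_2p_2}{s^2p_1},&&E_1=\frac{k_1}{s^2}\Big(\frac{k_1p_1}{k_2p_2}-2\Big),\nonumber\\
K_{32}:\quad&U_2=\frac{k_2}{p_2t},&&U_1=-\frac{k_1p_2}{p_1k_2t},\nonumber\\
&E_2=0,&&E_1=\frac{k_1}{k_2p_2},\nonumber\\
K_{13}:\quad&U_2=\frac{k_2}{p_2}\Big(\frac1s+\frac1t\Big),&&U_1=\frac{k_1}{p_1}\Big(\frac1s-\frac1t\Big),\qquad E_1=E_2=0.
\label{eq:table}
\end{align}
Eqs.~(\ref{eq:evol}), (\ref{eq:master}) and (\ref{eq:table}) form the closed nonsinglet evolution equation, which is our second result. The kernel is real and independent of the hadronic state. It therefore also governs the nonsinglet parts of $\widetilde G^{\sphericalangle}$, $\widetilde D_T$ and $\widetilde G_T$. We assume that $S$ vanishes at the region boundaries fast enough for the integrals to converge, as the input (\ref{eq:Stail}) does.

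To obtain the equation for $\Dt$, we integrate Eq.~(\ref{eq:evol}) over region I at $k_3=-k$. There $K_{12}$ is of type (a), and
\begin{align}
\int_0^kdk_1\,K_{12}=\frac{N_c}2\Big(\ln\frac{pl^2}{k\delta^2}-1\Big)+c\Big(\frac pl\ln\frac kp-1\Big).
\label{eq:virt}
\end{align}
Together with the self-energies, this multiplies $S_{\rm I}$ by $C_F[\frac12-2\ln(k/\delta)]+c\,(k/l)\ln(k/p)$. In the other two kernels an unobserved parton carries the momentum $r=k-k'>0$. Their contributions, to be integrated with $dp\,dl$, are
\begin{align}
K_{32}:\quad&\frac{N_c}{2r}\Big[\frac{l+r}l+\frac{kl}{k'(l+r)}\Big]S_{\rm I}+\frac{N_c}2\frac{r}{l(l+r)}S_{\rm II}+\frac{c\,k}{k'(l+r)}S_{\rm III},\label{eq:real32}\\
K_{13}:\quad&\frac cr\Big[1+\frac{k(p+r)}{k'p}\Big]S_{\rm I}+\frac{c\,r}l\Big(\frac1{l+r}+\frac1{k'}\Big)S_{\rm IV}.
\end{align}
We separate $1+k/k'$ from each square bracket. The cutoff cancels, and we arrive at
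\begin{align}
\frac{2\pi}{\alpha_s}\frac{\partial\Dt(z)}{\partial\ln\mu^2}=C_F\int_z^1\frac{dw}w\Big[\frac{w^2(1+w)}{(1-w)_+}+\frac12\delta(1-w)\Big]\Dt\Big(\frac zw\Big)+\frac{N_c}2{\cal R}_1-\frac1{2N_c}{\cal R}_2,
\label{eq:Devol}
\end{align}
where
\begin{align}
{\cal R}_1&=z^2\int_{r>0}dp\,dl\,\frac{r}{l(l+r)}\Big[\frac p{k'}S_{\rm I}+S_{\rm II}\Big],\label{eq:R1}\\
{\cal R}_2&=z^2\int_0^kdp\,\frac{k\ln(k/p)}{k-p}\,S(p,k-p,-k)\nonumber\\
&\quad+z^2\int_{r>0}dp\,dl\,\Big[\frac{k}{k'p}S_{\rm I}+\frac{k}{k'(l+r)}S_{\rm III}+\frac rl\Big(\frac1{l+r}+\frac1{k'}\Big)S_{\rm IV}\Big].
\end{align}
Even the diagonal kernel differs from that of $D_1$. Moreover, ${\cal R}_1$ contains $S_{\rm II}$, which does not enter $\Dt$. Thus $\Dt$ does not evolve autonomously, even at large $N_c$.

The result can be checked against a known anomalous dimension. For the uncut graphs, closing the $\omega$ contour gives the spacelike kernel
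\begin{align}
K^{\rm sp}=C\big[\Theta(k_1,-t)U_1+\Theta(k_2,t)U_2\big]+c\big[\Theta(k_1,-u)E_1+\Theta(k_2,u)E_2\big].
\end{align}
The functions (\ref{eq:table}) then satisfy a relation of Gribov-Lipatov type,
\begin{align}
K(k|p)\,\Omega(p)=K^{\rm sp}(p|k)\,\Omega(k),\qquad \Omega(k)=|k_1k_3|\,\sgn(k_2),
\end{align}
where the labels in $\Omega$ are those of the three fields in $S$. The local operator defining the moment $d_2$ of $g_2$ has the weight $k_2$. Consequently $S=|k_1k_2k_3|$, formally extended to all $k>0$, must be an eigenfunction with the anomalous dimension of $d_2$.

For this function $\Dt=1/(6z^2)$, and the convolution in Eq.~(\ref{eq:Devol}), taken from $w=0$, equals $-\frac{41}{12}\Dt$. Direct integration gives ${\cal R}_1=\frac7{12}\Dt$ and, term by term, ${\cal R}_2=(\frac32+1+\frac12+\frac7{12})\Dt$. The eigenvalue is
\begin{align}
-\frac{41}{12}C_F+\frac7{24}N_c-\frac{43}{24N_c}=-\frac{17}{12}N_c-\frac1{12N_c}.
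\end{align}
For $N_c=3$ this is $-77/18$, which reproduces the known behavior $d_2\propto\alpha_s^{77/(9\beta_0)}$~\cite{SV}, with $\beta_0=(11N_c-2n_f)/3$. Every term of Eq.~(\ref{eq:Devol}) contributes to this check.

\section{Estimate for the evolved $\Dt$ and the double spin asymmetry}
\label{sec:est}

We now neglect terms of relative order $1/N_c^2$ in the kernel, by setting $c=0$ and $C_F=N_c/2$. We use the variable
\begin{align}
\tau=\frac{N_c}{\beta_0}\ln\frac{\alpha_s(\mu_0)}{\alpha_s(\mu)}\ge0.
\end{align}
By Eq.~(\ref{eq:master}), regions I and II then form a closed system. The real terms feeding region I are given in Eq.~(\ref{eq:real32}). Those feeding region II come from $K_{12}$ and read
\begin{align}
\frac{N_c}{2r}\Big[\frac{k(l+r)}{k'l}+\frac l{l+r}\Big]S_{\rm II}+\frac{N_c}2\Big[\frac rl\Big(\frac1{l+r}+\frac1{k'}\Big)+\frac r{k'^2}\Big]S_{\rm I}.
\label{eq:real12}
\end{align}

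All these coefficients are positive, and so are the kernels of type (a). The only case that is not evident is $U_1$ of $K_{12}$ for $t<0$. There $k_2>|t|$ and $p_1<s$ imply $k_2/(|t|p_1)>1/s$. The self-energy term is multiplicative and can be absorbed in an integrating factor. The iterative solution at fixed $\delta$ is then a sum of terms with positive kernels. Letting $\delta\to0$, we conclude that nonnegative $S_{\rm I}$ and $S_{\rm II}$ remain nonnegative at all higher scales.

This applies to $u\to\pi^+\pi^-$ at large $M_h$. With $\Delta=D_u^{\pi^+}-D_u^{\pi^-}$, the even part of Eq.~(\ref{eq:Stail}) is
\begin{align}
S_{\rm I}=\frac p{k'}S_{\rm II}=\frac{\alpha_sC_F}{4\pi\xi\bar\xi M_h^2}\,\frac pl\Big[\Delta\Big(\frac\xi p\Big)D_g^{\pi^+}\Big(\frac{\bar\xi}l\Big)+(\xi\leftrightarrow\bar\xi)\Big].
\label{eq:input}
\end{align}
It is nonnegative provided that $D_g^{\pi^+}\ge0$ and favored fragmentation exceeds unfavored fragmentation. Then $\widetilde D^{\sphericalangle,u}_{\rm even}\ge0$ at every $z$ and every $\mu\ge\mu_0$. The asymmetry is therefore negative wherever the bracket in Eq.~(\ref{eq:flavor}) is positive. The model of Ref.~\cite{YLL} gives the same sign in the resonance region.

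To determine the size of the evolved function, we introduce the moments
\begin{align}
\widetilde D_n&=\int_0^1dz\,z^{n-1}\Dt,\qquad B_n=\int\frac{dp\,dl}{k'^{\,n+2}}\,\frac{S_{\rm I}+S_{\rm II}}l,\nonumber\\
X_n&=\int dp\,dl\int_{k'}^\infty\frac{dk}{k^{n+3}}\,\frac{(k/k')S_{\rm I}+S_{\rm II}}{l+r},
\end{align}
for any $n\ge1$ at which they converge. We also define $\gamma_n=\frac12-H_n-H_{n+1}$, where $H_n$ is the harmonic number. Since $pr/[k'l(l+r)]=1/l-k/[k'(l+r)]$, Eq.~(\ref{eq:Devol}) becomes
\begin{align}
\partial_\tau\widetilde D_n=\gamma_{n+1}\widetilde D_n+\frac{B_n}{n+2}-X_n.
\end{align}

For $B_n$ we integrate the kernels with the inverse gluon momentum as weight. In units of $N_c/(2l)$, the integrals that replace Eq.~(\ref{eq:virt}) are $\ln[pl^2/(k\delta^2)]-1+2l/k$ in region I and $\ln[pl^2/(k\delta^2)]-1$ in region II. In Eqs.~(\ref{eq:real32}) and (\ref{eq:real12}), the first term receives the weight $1/(l+r)$ and the second the weight $1/r$. In units of $N_c/2$, their sum is
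\begin{align}
\frac{k+k'}{k'r}\,\frac{S_{\rm I}+S_{\rm II}}l+\frac{S_{\rm I}}{k'^2}+\frac{\partial}{\partial k}\,\frac{(k/k')S_{\rm I}+S_{\rm II}}{k-p}.
\end{align}
Taking the moment and integrating the last term by parts, we find
\begin{align}
\partial_\tau B_n=(\gamma_n-1)B_n+\frac{2n+3}{n+1}\widetilde D_n+(n+2)X_n.
\end{align}
The unknown $X_n$ cancels in $G_n=\widetilde D_n+B_n/(n+2)$, which obeys $\partial_\tau G_n=\gamma_nG_n$. This is the anomalous dimension found for $G_T$ in Ref.~\cite{Belitsky}, and it provides a second check of our kernels.

We can now bound $\widetilde D_n$ itself. In Eq.~(\ref{eq:R1}) we have $r/k\le r/(l+r)\le1$. If $r/(l+r)$ is replaced by one, the moment of ${\cal R}_1$ becomes $(B_n-\widetilde D_n)/(n+2)$. If it is replaced by $r/k$, the result is smaller by the factor $1/(n+3)$. For nonnegative input this gives
\begin{align}
\frac1{n+3}\Big[G_n-\frac{n+3}{n+2}\widetilde D_n\Big]\le\partial_\tau\widetilde D_n-\gamma_{n+1}\widetilde D_n\le G_n-\frac{n+3}{n+2}\widetilde D_n.
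\end{align}
Let us write
\begin{align}
\widetilde D_n(\mu)=\widetilde D_n(\mu_0)\,e^{\gamma_n\tau}\sigma_n(\tau),\qquad a_n=\frac1{n+1}+\frac2{n+2},\qquad\nu_n=\frac{G_n(\mu_0)}{\widetilde D_n(\mu_0)}.
\end{align}
The inequalities become $\nu_n/(n+3)-a_n\sigma_n\le\partial_\tau\sigma_n\le\nu_n-(a_n+1)\sigma_n$. Integration yields our third result,
\begin{align}
e^{-a_n\tau}+\frac{\nu_n(1-e^{-a_n\tau})}{(n+3)a_n}\;\le\;\sigma_n(\tau)\;\le\;e^{-(a_n+1)\tau}+\frac{\nu_n(1-e^{-(a_n+1)\tau})}{a_n+1}.
\label{eq:bounds}
\end{align}

Both bounds tend to positive constants, so $\gamma_n$ is the exact asymptotic exponent of $\widetilde D_n$. The nonsinglet exponent of $D_1$ is $\frac32-H_{n-1}-H_{n+1}=\gamma_n+1+1/n$. Up to a factor that stays between two positive constants, we thus have
\begin{align}
\frac{\widetilde D_n(\mu)}{\widetilde D_n(\mu)\big|_{D_1\text{ kernel}}}\sim\bigg[\frac{\alpha_s(\mu)}{\alpha_s(\mu_0)}\bigg]^{(1+1/n)N_c/\beta_0}.
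\end{align}
If the input changes sign, as it may in the resonance region, positivity of the kernel bounds $|S|$ by the solution that starts from $|S(\mu_0)|$. The moments then fall at least as fast as $e^{\gamma_n\tau}$.

We turn to the size of the asymmetry. Before evolution, Eq.~(\ref{eq:tail}) together with $|{\cal D}_-|\le{\cal D}_+$ and $|g_1|\le f_1$ gives, at fixed $z_1$ and $z_2$,
\begin{align}
|A_{LL}^{\cos\phi_R}|\le\frac\vartheta2\,\max_\eta\frac{\eta^2\bar\eta}{1+\eta^2}\simeq0.053\,\vartheta,\qquad\vartheta=\frac{2M_h}{Q\sqrt{z_1z_2}}.
\end{align}
Here $\vartheta$ is the small opening angle of the pair in the Breit frame, and the maximum is reached at $\eta^3+3\eta=2$.

A definite prediction follows if each pair is weighted with $z_1z_2$ and integrated over $z_1$ and $z_2$ at fixed $\vartheta$. This is the energy weighting used for transversity in Ref.~\cite{KMPZ}. Since $|\vec R_T|/(zQ)=\xi\bar\xi\vartheta/2$, the numerator involves $\int d\xi\,(\xi\bar\xi)^2M_h^2\widetilde D_3$. The convolutions in Eq.~(\ref{eq:tail}) factorize into the moments $\langle z\rangle_a^h=\int dz\,zD_a^h(z)$. The remaining integrals are $\int d\eta\,\eta^3\bar\eta=1/20$ in the numerator and $\int d\eta\,\eta(1+\eta^2)=3/4$ in the denominator. The gluon fragmentation function cancels, leaving
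\begin{align}
A_{LL,\,\rm weighted}^{\cos\phi_R}=-\frac{\vartheta}{30}\;\frac{\sum_ae_a^2\,g_1^a\,\big(\langle z\rangle_a^{\pi^+}-\langle z\rangle_a^{\pi^-}\big)}{\sum_ae_a^2\,f_1^a\,\big(\langle z\rangle_a^{\pi^+}+\langle z\rangle_a^{\pi^-}\big)},\qquad\frac{\Lambda_{\rm QCD}}Q\ll\vartheta\ll1.
\label{eq:weighted}
\end{align}
The ratio on the right can be measured in single-pion SIDIS, so this lowest-order relation has no free parameter.

The leading logarithms of $\vartheta$ are included by evolving from $\mu_0\sim\vartheta Q$ to $Q$. At this accuracy, moments at fixed $\vartheta$ and at fixed $M_h$ evolve alike. The denominator follows the known twist-2 equations. For the numerator, Eq.~(\ref{eq:input}) gives $B_3/\widetilde D_3=20\int d\eta\,(\eta^3+\eta^2)=35/3$ after the $\xi$ integration. Hence $\nu_3=10/3$ for any fragmentation functions. The numerator is multiplied by $e^{-41\tau/12}\sigma_3$, where
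\begin{align}
\frac{100+17\,e^{-13\tau/20}}{117}\le\sigma_3\le\frac{200-101\,e^{-33\tau/20}}{99}.
\end{align}
For example, if $\alpha_s$ is halved and $n_f=4$, then $\tau\simeq0.25$ and the factor lies between $0.41$ and $0.58$. The $D_1$ kernel gives $0.59$ in the same approximation.

\section{Conclusion}
\label{sec:concl}

We have calculated in perturbative QCD the twist-3 DiFF that generates the $\cos\phi_R$ asymmetry in double polarized SIDIS. At large invariant mass, $\Dt$ is determined by unpolarized single-hadron fragmentation functions and matches the fixed-order cross section. We derived the closed one-loop nonsinglet evolution equation at finite $N_c$ and checked it against two known anomalous dimensions. At large $N_c$ we showed that the evolution preserves the sign of the perturbative result, and we bounded its moments from both sides.

The evolution equation and the flavor relation (\ref{eq:flavor}) hold at any $M_h$, but in the resonance region the initial condition remains nonperturbative. The use of the evolved function in Eq.~(\ref{eq:xs}) assumes collinear twist-3 factorization, which we have tested only at the order of Sec.~\ref{sec:tail}. The region $\Lambda_{\rm QCD}\ll M_h\ll Q$ requires large $Q^2$, so Eq.~(\ref{eq:weighted}) is best tested at an electron-ion collider.

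\end{document}
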